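# Proof of a bubbling transition to a strange nonchaotic attractor in a nonlinear series LCR circuit with a square wave force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Senthilkumar, Srinivasan, Thamilmaran and Lakshmanan reported, from simulations and measurements, that an LCR circuit with a diode, driven by a sinusoid and a square wave, acquires a strange nonchaotic attractor (SNA) through bubbles confined to part of a torus. Here a transition of this kind is proved for the same equations, component values and waveforms, in the regime of a weak resonant sinusoid and a weak, slow square wave. An explicit band in the forcing parameters governs the transition. For most frequency ratios, the attractor is a torus outside the band. Inside it, the strand splits into two arms over part of the cycle and the attractor is an SNA. This SNA attracts almost every initial condition, has two negative Lyapunov exponents and is dense in a three-torus. It occurs on a set of amplitudes and frequencies of positive Lebesgue measure.

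## I. Introduction

A strange nonchaotic attractor of a quasiperiodically forced system draws in trajectories at an exponential rate, yet depends discontinuously on the phases of the forces [1]. The second property is hard to establish from data, because a smooth torus can be wrinkled on scales below the available resolution [2]. Proofs exist for several classes of maps and scalar equations. Those closest to the present work are listed in Table I.

**Table I.** Systems with proved SNAs.

| System | Setting of the proof |
|---|---|
| Pinched maps [3] | Product form with an invariant zero line |
| Cocycles and Riccati equations [4–6] | Projective action of a linear system |
| Circle maps [7, 8] | Strong hyperbolicity or peaked forcing; parameter sets of positive measure |
| Piecewise linear maps [9] | One dimension, at a bifurcation value |
| Logistic flows [10] | Scalar equation with specially chosen forcing, at a bifurcation value |

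Much of the experimental evidence comes from electronic circuits. Senthilkumar et al. [11] drove a negative conductance series LCR circuit with a sinusoid and a square wave. They saw bubbles open, grow and wrinkle on parts of a period-3 torus whose other parts hardly changed, and named this the bubbling route. A variant was later reported in Chua's circuit [12]. Both studies rest on finite-time diagnostics. I know of no earlier proof of an SNA in such a circuit with prescribed waveforms.

The question is therefore whether the circuit of [11] has a true SNA, and whether a localized bubble can produce it. Both answers are positive, by the following mechanism. *The sinusoid locks the oscillation during one half of the square wave, which gives a thin strand. During the other half the lock is lost, and the edges of the square wave spread the strand out. When the spread strand straddles the unstable locked state, it splits into two arms that later rejoin. For most frequency ratios, the attractor is strange exactly when this bubble is present.* The amplitudes and frequencies used here differ from those of [11], and the torus has one strand instead of three.

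The proof has two parts. The circuit is reduced to a forced circle map, with errors controlled in $C^1$ despite the corner of the diode characteristic. This follows the spirit of work on kicked limit cycles [13] and uses Adler's equation [14], for which alternating locking and drift were studied in [15]. The circle map is then treated by the multiscale method of Young [5], Bjerklöv [6] and Jäger [7]. The idea of obtaining density from vertical segments also comes from [6, 7]. Jäger's theorem assumes fibre maps independent of the rotation number. That fails here, so the induction is given in full.

Section II sets up the circuit, and Sec. III gives the phase diagram and the theorem. Section IV analyses the circle map, and Sec. V transfers the conclusions to the circuit. Section VI summarizes. The facts needed about the limit cycle are proved in Appendix A.

## II. Circuit realization

### A. Circuit equations

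The normalized equations of [11] are

$$
\begin{aligned}
\dot x&=y+bx-c\max(x-1,0),\\
\dot y&=-x-ay+E_1\sin\phi+E_2\,\mathrm{sgn}(\sin\theta),\\
\dot\phi&=\omega_1,\qquad \dot\theta=\omega_2 .
\end{aligned}\tag{1}
$$

Put $d=1-ab$. Assume that $a,c,d>0$ and

$$
0<\frac{b-a}{\sqrt d}<\frac{a+c-b}{\sqrt{d+ac}}<2.\tag{2}
$$

The components of [11], with $b=|g_N|\sqrt{L/C}$, give $a\approx0.862$, $b\approx0.992$, $c\approx2.895$ and $d=0.145$. The two ratios in (2) are then about $0.34$ and $1.70$, so that circuit is covered.

Let $0<E_2<d$ and $D_\pm=d\mp E_2$, where the upper sign refers to the positive half-cycle $0<\theta<\pi$. On each half-cycle put $z=(x-1,\,y+b)/D_\pm$. Then

$$
\dot z=V(z)-\mathbf e+\frac{E_1}{D_\pm}\sin\phi\;\mathbf e,\tag{3}
$$

where $\mathbf e=(0,1)$ and

$$
V(z)=\big(z_2+bz_1-c\max(z_1,0),\,-z_1-az_2\big).
$$

With $\rho=D_-/D_+$, the falling edge of the square wave acts as $z\mapsto z/\rho$ and the rising edge as $z\mapsto\rho z$. This description is exact, because $V$ is positively homogeneous.

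### B. Phase equations

**Lemma 1.** *The system $\dot z=V(z)-\mathbf e$ has a hyperbolic limit cycle that attracts every point except the equilibrium. Near the cycle there are $C^1$ coordinates $\psi=\Theta(z)$ and $R(z)$ with $\dot\psi=\Omega$ and $\dot R=-\mu R$, where $\Omega,\mu>0$. The functions $Z=\partial\Theta/\partial z_2$ and $W=\partial R/\partial z_2$ are also $C^1$.*

Write the cycle as $\gamma(\psi)$ and define

$$
Z(\psi)=Z(\gamma(\psi)),\qquad Q(\psi)=\nabla\Theta(\gamma(\psi))\cdot\gamma(\psi),\qquad P_\rho(\psi)=\Theta(\rho\gamma(\psi)).
$$

**Lemma 2.** *One has $\Omega Q'=-Z$. Each of $Z$ and $Z'$ vanishes exactly twice per period, and the first harmonic of $Z$ is nonzero. As $h=\ln\rho\to0$, $P_\rho=\mathrm{id}+hQ+o(h)$ in $C^2$.*

Choose the origin of $\psi$ so that the first harmonic of $Z$ is $2K\cos\psi$ with $K>0$. Put

$$
\chi=\psi-\phi,\qquad K_\pm=K/D_\pm,\qquad \nu=(\Omega-\omega_1)/E_1.
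$$

Averaging (3) over $\phi$, a step justified in Sec. V, gives Adler's equation

$$
\dot\chi=E_1(\nu-K_\pm\sin\chi).\tag{4}
$$

## III. Two parameter phase diagram

### A. The bubbling band

Fix $K_-<\nu<K_+$ and put $\kappa=(K_+^2-\nu^2)^{1/2}$ and $\varpi=(\nu^2-K_-^2)^{1/2}$. On the positive half-cycle, (4) has a sink $\chi_s=\arcsin(\nu/K_+)$ and a source $\chi_u=\pi-\chi_s$. On the negative half-cycle, the angle

$$
\vartheta(\chi)=\int_0^\chi\frac{\varpi\,d\xi}{\nu-K_-\sin\xi}
$$

advances at the constant rate $E_1\varpi$.

Fix a compact interval $A\subset(0,2)$. For $\alpha\in A$, a real number $\beta$ and a large integer $j$, set

$$
\tau=\frac{\beta+2\pi j}{\varpi},\qquad \omega_1=\Omega-\nu E_1,\qquad \omega_2=\frac{\omega_1}{2m+\alpha},\tag{5}
$$

where $m$ is the integer nearest to $\omega_1\tau/(2\pi E_1)$. A half-cycle lasts $T=\pi/\omega_2$, so $E_1T=\tau+O(E_1)$. During it $\phi$ advances by $\pi\alpha$ modulo $2\pi$.

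The two parameters of the diagram are $\alpha$ and $\beta$. Up to $O(E_1)$ and multiples of $2\pi$,

$$
\beta=\frac{\pi}{\omega_2}\sqrt{(\Omega-\omega_1)^2-K_-^2E_1^2}.
$$

Thus $\beta$ can be swept by $E_1$, the control parameter of [11].

Let $H$ and $M$ be the maps of (4) over the time $\tau/E_1$, for the signs $+$ and $-$ respectively. Then $M=\vartheta^{-1}(\vartheta+\beta)$. From one falling edge to the next, the averaged dynamics is $(\phi,\chi)\mapsto(\phi+2\pi\alpha,\,H(G^0))$, where

$$
G^0(\alpha,\phi,\chi)=P_\rho\Big(M\big(P_{1/\rho}(\chi+\phi)-\phi\big)+\phi+\pi\alpha\Big)-\phi-\pi\alpha .\tag{6}
$$

For small $E_2$ this is a circle diffeomorphism in $\chi$. It does not depend on $j$.

The strand $\chi=\chi_s$ is sent onto the source when $G^0(\alpha,\phi,\chi_s)=\chi_u$. This is equivalent to $\beta=B_\alpha(\phi)$ modulo $2\pi$, where

$$
B_\alpha(\phi)=\vartheta\big(P_\rho^{-1}(\chi_u+\phi+\pi\alpha)-\phi-\pi\alpha\big)-\vartheta\big(P_{1/\rho}(\chi_s+\phi)-\phi\big).
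$$

Let $\beta_-(\alpha)$ and $\beta_+(\alpha)$ be the minimum and maximum of $B_\alpha$. The **bubbling band** is the region $\beta_-(\alpha)<\beta<\beta_+(\alpha)$, modulo $2\pi$.

**Lemma 3.** *For small $E_2$, the function $B_\alpha$ has exactly two critical points. Uniformly in $\nu$ and $\alpha\in A$, as $E_2\to0$,*

$$
\beta_+-\beta_-=\frac{\varpi}{\nu}\Big(\operatorname{osc}_\psi\big[Q(\psi)-Q(\psi+\pi\alpha)\big]+o(1)\Big)\in(0,2\pi),\tag{7}
$$

*where osc denotes maximum minus minimum.*

*Proof.* Since $1/\rho<\sin\chi_s<1$, both $\chi_s$ and $\chi_u$ equal $\pi/2+O(\sqrt h)$. Also $\varpi/\nu=O(\sqrt h)$. At both points $\vartheta'=\varpi/[\nu(1-1/\rho)]$, and within $O(h)$ of them $\vartheta''/\vartheta'=O(h^{-1/2})$. Lemma 2 therefore gives, in $C^2$,

$$
B_\alpha(\phi)=\vartheta(\chi_u)-\vartheta(\chi_s)+\frac{\varpi}{\nu}\big[Q(\psi)-Q(\psi+\pi\alpha)+o(1)\big],\qquad \psi=\phi+\tfrac\pi2 .
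$$

The critical points of the leading term solve $Z(\psi)=Z(\psi+\pi\alpha)$. By Lemma 2, the sets $\{Z>\text{const}\}$ are arcs whose length decreases strictly and continuously from $2\pi$ to $0$. Exactly one has length $\pi\alpha$ and exactly one has length $2\pi-\pi\alpha$, so there are two solutions. They are simple, because $Z'$ has opposite signs at the ends of such an arc. This persists under $C^2$-small perturbations, uniformly for $\alpha\in A$. ∎

The width (7) is due to the edges of the square wave. Without the maps $P_{\rho^{\pm1}}$, the function $B_\alpha$ would be constant.

Inside the band there are thus exactly two crossing phases $\zeta^1(\alpha)$ and $\zeta^2(\alpha)$, and $\partial_\phi G^0\ne0$ at both. For fixed $\alpha$, the length of the arc between them is strictly monotone in $\beta$. Hence, for each integer $k$, the sets $\{\alpha:\zeta^2-\zeta^1=2\pi k\alpha \bmod 2\pi\}$ for different $\beta$ modulo $2\pi$ are disjoint. Only countably many can have positive measure. The same holds for the sets $\{\alpha:\beta_\pm(\alpha)=\beta\}$.

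Call $\beta$ *admissible* if it is none of these countably many exceptions. For admissible $\beta$, almost no $\alpha$ lies on the boundary of the band, and almost every $\alpha$ inside it satisfies

$$
\zeta^i+2\pi k\alpha\ne\zeta^{i'}\pmod{2\pi}\qquad\text{for all }i,i'\text{ and }k\neq0.\tag{8}
$$

### B. Statement of the result

**Theorem.** *Assume (2). Let $E_2>0$ be sufficiently small, let $K_-<\nu<K_+$, and let $\beta$ be admissible. Given $\eta>0$, take $j$ sufficiently large and then $E_1>0$ sufficiently small, with frequencies (5). For all $\alpha\in A$ outside a set of measure less than $\eta$, Eq. (1) has the following properties.*

*(a) An attracting invariant three-torus $\mathcal T$ contains the invariant graph of a measurable function $(x,y)=\mathcal A(\phi,\theta)$. For Lebesgue almost every initial condition in $\mathbb T^2\times\mathbb R^2$, the solution approaches $\mathcal A(\phi(t),\theta(t))$ exponentially. Both Lyapunov exponents in the $(x,y)$ directions are negative, and the larger satisfies $|\Lambda/E_1+\kappa/2|<\eta$.*

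*(b) Outside the band, $\mathcal A$ is continuous, and $C^1$ in $\phi$. The attractor is a two-frequency torus.*

*(c) Inside the band, the attractor is an SNA. Its graph is dense in $\mathcal T$, even after any null set of phases is removed. In particular, $\mathcal A$ is nowhere continuous and its Poincaré section has box dimension two. For every $n$, the largest finite-time exponent over $n$ square wave periods is positive on a set of phases of positive measure.*

*(d) In both cases, for each $\theta\in[\eta,\pi)$ and all $\phi$ outside a set of measure less than $\eta$, $\mathcal A(\phi,\theta)$ is within $\eta$ of the strand $(1,-b)+D_+\gamma(\phi+\chi_s)$. Inside the band, trajectories leaving this strand form two arms, according to which arc between $\zeta^1$ and $\zeta^2$ contains $\phi$ at the falling edge. Apart from phases of measure less than $\eta$, one arm gains a full oscillation on the other before they rejoin. Outside the band no such splitting occurs.*

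*The set of $(E_1,E_2,\omega_1,\omega_2)$ for which (1) has such an SNA has positive four-dimensional Lebesgue measure.*

## IV. Bubbling route to SNA: Analysis of the circle map

In this section $t$ counts square wave periods, and $\lambda$ is the integer part of $e^{\kappa\tau/4}$, assumed large. Let $G$ be any map with $\|G-G^0\|_{C^1}\le1/\lambda$, derivatives in $\alpha$ included. Consider

$$
F(\phi,\chi)=(\phi+2\pi\alpha,\,f),\qquad f=H(G(\alpha,\phi,\chi)),
$$

with orbits $(\phi_t,\chi_t)$. The positive constants $C$ and $c_0$ do not depend on $\lambda$ or on the stage of the induction.

In the coordinate $\sin\frac{\chi-\chi_s}{2}\big/\sin\frac{\chi-\chi_u}{2}$, the map $H$ is multiplication by $e^{-\kappa\tau}$. So, with $\delta=\operatorname{dist}(\xi,\chi_u)$,

$$
H'(\xi)\asymp(\lambda^4\delta^2+\lambda^{-4})^{-1},\qquad \operatorname{dist}(H(\xi),\chi_s)\le C\lambda^{-4}/\delta .\tag{9}
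$$

Let $S$ and $U$ be the closed arcs of radius $1/\lambda$ about $\chi_s$ and $\chi_u$. By (9), always $\lambda^{-5}\le\partial_\chi f\le\lambda^5$, and

$$
\begin{aligned}
G\notin U&\ \Rightarrow\ f\in S\ \text{ and }\ \partial_\chi f\le1/\lambda,\\
f\notin S&\ \Rightarrow\ G\in U\ \text{ and }\ \partial_\chi f\ge\lambda .
\end{aligned}\tag{10}
$$

Unless stated otherwise, $\alpha$ ranges over a compact interval $A'$ inside the band.

### A. Critical phases

Set

$$
r_n=\lambda^{-64^n},\qquad L_n=2\cdot64^{n+1},\qquad N_n=2^nNL_n,
$$

where $N\ge400$ is a constant fixed below. Note that $\lambda^{-L_n/2}=r_{n+1}$.

Divide $A'$ into $1/r_n$ equal *cells* of generation $n$. Some cells will be discarded, together with their subcells. Each retained cell carries a set of phases $I_n=J_n^1\cup J_n^2$. The $J_n^i$ are closed arcs contained in those of the parent cell, with lengths between $C_0r_n$ and $2C_0r_n$, where $C_0$ is a large constant.

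A time $t$ is a *$k$-visit* if $\phi_t\in I_k$. An interval $[t_1,t_2]$ is *$n$-regular* if $[t_1,t_2)$ contains no $n$-visit, and each $k$-visit in $[t_1,t_2)$ with $k<n$ is more than $2L_k$ from both endpoints. For every $\alpha$ in a retained cell of generation $n$, the construction will ensure:

1. $\operatorname{dist}(I_n+2\pi k\alpha,\,I_n)>r_n$ for $0<|k|\le N_n$.
2. If $[t_1,t_2]$ is $n$-regular and $\chi_{t_1}\in S$, then $\chi_{t_2}\in S$.
3. At the two ends of $J_n^i$, the arc $\mathcal X_{n-1}$ lies on opposite sides of the arc $\mathcal Y_{n-1}$.

The arcs $\mathcal X_n$ and $\mathcal Y_n$ lie near $\chi_u$ and depend on $(\alpha,\phi)$. They are defined inductively, starting from $\mathcal X_{-1}=G(\alpha,\phi,S)$ and $\mathcal Y_{-1}=U$.

*Start.* Let $J_0^i$ have radius $C_0r_0$ about $\zeta^i$, evaluated at the midpoint of the cell. For large $C_0$, transversality gives property 3 and shows that $G(\alpha,\phi,S)$ misses $U$ when $\phi\notin I_0$. Property 2 then follows from (10). Discard the cells in which property 1 fails somewhere. Since $N_0$ is fixed, (8) shows that their total length tends to zero as $\lambda\to\infty$.

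*Free times.* Suppose generation $n$ is constructed. Let $\Delta$ be the product of a retained cell and one of its arcs $J_n^i$. For $k<n$, let $T_k$ be the set of times $|p|\le4L_n$ that are $k$-visits for some point of $\Delta$. It contains $0$. Over $\Delta$, the phase $\phi_p$ varies by at most $CL_nr_n\le r_k$. Property 1 at generation $k$ therefore shows that distinct elements of $T_k$ are more than $N_k$ apart.

Call a time $0<|t|\le2L_n$ *free* if $|t-p|>2L_k$ for all $k<n$ and all nonzero $p\in T_k$. For $q\le2L_n$, at most $2q/N_k$ nonzero elements of $T_k$ come within $2L_k$ of $[1,q]$. Each spoils at most $5L_k$ times. The number of nonfree times in $[1,q]$ is thus at most

$$
q\sum_k 10L_k/N_k\le q/20,\tag{11}
$$

and likewise in $[-q,-1]$.

Choose the least $l,l'\in[L_n,2L_n]$ for which $-l$ and $l'$ are free. The definitions and property 1 give the following facts throughout $\Delta$:

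- The time $1$ is free, and no free time is a $0$-visit.
- The interval between two free times of the same sign is $n$-regular, as is the interval from a negative free time to $0$.
- Times that were free at stage $n-1$ remain free.

*Derivative estimates.* If $\chi_{-l}\in S$, property 2 puts the orbit in $S$ at all later negative free times and at time $0$. If $\chi_{l'}\notin S$, it puts the orbit outside $S$ at all earlier positive free times. In these two cases respectively, (10) and (11) give

$$
\frac{\partial\chi_0}{\partial\chi_{-q}}\le\lambda^{-q/2}\quad(1\le q\le l),\qquad
\frac{\partial\chi_q}{\partial\chi_0}\ge\lambda^{q/2}\quad(1\le q\le l').\tag{12}
$$

For $\chi\in S$, let $X(\alpha,\phi,\chi)\in S$ be the value of $\chi_0$ when $\chi_{-l}=\chi$. For $\chi\notin S$, let $Y(\alpha,\phi,\chi)\in U$ be the value of $G$ at time $0$ when $\chi_{l'}=\chi$. The chain rule gives

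$$
\partial_\phi X=\sum_{q=1}^{l}\frac{\partial\chi_0}{\partial\chi_{-q}}\,\frac{\partial_\phi G}{\partial_\chi G}\Big|_{t=-q}.
$$

In $\partial_\alpha X$ the last factor is replaced by one of size $O(q)$. The corresponding sums for $Y$ have weights $O\big((\partial\chi_q/\partial\chi_0)^{-1}\big)$. By (12), all four parameter derivatives are $O(\lambda^{-1/2})$. Consequently

$$
g(\alpha,\phi)=G\big(\alpha,\phi,X(\alpha,\phi,\chi_s)\big)-Y(\alpha,\phi,\chi_u)
$$

satisfies $|\partial_\phi g|\ge c_0$ and $|\partial_\alpha g|\le C$ on $\Delta$. For large $\lambda$, these two constants depend only on $G^0$ and $A'$.

*New arcs.* Define $\mathcal X_n=G(\alpha,\phi,X(\alpha,\phi,S))$ and $\mathcal Y_n=Y(\alpha,\phi,S^c)$. By (12), their lengths are at most $Cr_{n+1}$. The previous times $-l$ and $l'$ are still free, so $\mathcal X_n\subset\mathcal X_{n-1}$ and $\mathcal Y_n\subset\mathcal Y_{n-1}$. By property 3, $g$ therefore has a unique zero $\zeta^i_{n+1}(\alpha)$ in $J_n^i$. Its derivative in $\alpha$ is bounded by $C_1=C/c_0$.

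For a subcell with midpoint $\alpha_0$, let $J_{n+1}^i$ consist of the points of $J_n^i$ within $C_0r_{n+1}$ of $\zeta^i_{n+1}(\alpha_0)$. At that distance or more, $|g|\ge(c_0C_0-C)r_{n+1}$. For large $C_0$ this exceeds the combined length of $\mathcal X_n$ and $\mathcal Y_n$. These arcs are then disjoint for $\phi\in J_n^i\setminus J_{n+1}^i$, and property 3 holds at generation $n+1$. At an end shared with $J_n^i$, it is inherited by nesting.

*Property 2.* Let $[t_1,t_2]$ be $(n+1)$-regular. Surround each $n$-visit $p$ in it by its window $[p-l,p+l']$. These windows are disjoint and lie in $[t_1,t_2]$. Since $\phi_p\notin I_{n+1}$, the arcs $\mathcal X_n$ and $\mathcal Y_n$ are disjoint, so an orbit that starts a window in $S$ ends it in $S$. The complementary intervals are $n$-regular, because the ends of the windows are free. Concatenation proves property 2 at generation $n+1$.

*Property 1.* Discard the subcells in which it fails somewhere. It cannot fail for $|k|\le N_0$, since $I_{n+1}\subset I_0$. Fix $N$ so that $N_0\ge C_1$. For $|k|>N_0$, the function

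$$
\zeta^i_{n+1}(\alpha)-\zeta^{i'}_{n+1}(\alpha)+2\pi k\alpha
$$

has slope between $|k|$ and $C|k|$ in modulus. On a subcell discarded because of $(i,i',k)$, it stays within $C|k|r_{n+1}$ of $2\pi\mathbb Z$. Such values of $\alpha$ occupy length at most $C|k|r_{n+1}$ in each parent cell. The total loss over all later generations is at most

$$
C\sum_nN_{n+1}^2\,r_{n+1}/r_n,
$$

which tends to zero as $\lambda\to\infty$. This completes the induction.

From now on, fix an $\alpha$ that is never discarded. It is irrational by property 1.

### B. Invariant graph and largest Lyapunov exponent

Let $\Gamma$ be the set of phases that have, for every $k$, no $k$-visit at times $|t|\le2L_k$. Its complement has measure at most $C\sum_kL_kr_k\le C/\lambda$. Call $t$ a $\Gamma$-time if $\phi_t\in\Gamma$. The interval between two $\Gamma$-times is $n$-regular for large $n$. An orbit in $S$ at one $\Gamma$-time is therefore in $S$ at every later one.

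By the ergodic theorem, for almost every $\phi$ the $\Gamma$-times have frequency at least $1-C/\lambda$ in both time directions. The images at time $0$ of $S$, started at negative $\Gamma$-times, are nested arcs. By (10) they shrink exponentially to a point $\chi^*(\phi)$. The function $\chi^*$ is measurable and invariant, and its values on $\Gamma$ lie in $S$.

In the same way, the preimages of $S^c$ from positive $\Gamma$-times are arcs of exponentially small length. So all initial values $\chi$, with at most one exception, reach $S$ at some $\Gamma$-time. They then converge exponentially to $\chi^*$.

Fix $\delta>0$. Outside a set of phases of measure $C(\delta+1/\lambda)$, transversality keeps $G(\alpha,\phi,\chi^*)$ at least $\delta$ from $\chi_u$. There (9) gives $\ln\partial_\chi f=-\kappa\tau+O(|\ln\delta|)$. Everywhere, $|\ln\partial_\chi f|\le\kappa\tau+C$. Hence

$$
\frac1{2\pi}\int_0^{2\pi}\ln\partial_\chi f(\phi,\chi^*(\phi))\,d\phi=-\kappa\tau\,(1+o(1))\qquad(j\to\infty).\tag{13}
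$$

For $\alpha$ in a compact interval outside the closed band, $G(\alpha,\phi,S)$ never meets $U$. The same arguments apply with every $I_n$ empty. Now $F$ maps $\mathbb T\times S$ into itself with $\partial_\chi f\le1/\lambda$. The iterates of the curve $\chi=\chi_s$ and their $\phi$-derivatives converge uniformly, so $\chi^*$ is $C^1$.

### C. Poincaré surface of section

Return to the band. Lift Lebesgue measure to the graph of $\chi^*$, and let $\mathcal K$ be the support of the lifted measure. It is closed and invariant. The claim is that $\mathcal K=\mathbb T^2$.

*A curve close to $\mathcal K$.* Fix $i$, and take $l$ and $X$ from stage $n\ge1$. Remove from $J_n^i$ the phases that have a $k$-visit at a time $|t|\le3L_k$ for some $k>n$. They have measure at most $CL_{n+1}r_{n+1}$, much less than $|J_n^i|$.

For almost every remaining phase, choose a $\Gamma$-time $t<-l$. Each $k$-visit in $[t,-l)$ is more than $2L_k$ from $-l$. This holds by freeness for $k<n$, by property 1 for $k=n$, and by the removal for $k>n$. Property 2 gives $\chi^*(\phi_{-l})\in S$, and so

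$$
|\chi^*(\phi)-X(\alpha,\phi,\chi_s)|\le r_{n+1}.
$$

The curve $\mathcal C_n=\{(\phi,X(\alpha,\phi,\chi_s)):\phi\in J_n^i\}$ has bounded slope. All its points are therefore within $CL_{n+1}r_{n+1}$ of $\mathcal K$.

*Stretching the curve.* Let $t\in(2L_{n-1},4L_{n-1}]$ be free at stage $n$. By (11), at least nine tenths of the times in this range qualify. Take any $\chi'\notin S$. On the orbit with $\chi_t=\chi'$, the value of $G$ at time $0$ lies in $\mathcal Y_{n-1}$. On $\mathcal C_n$, the value of $G$ lies in $\mathcal X_{n-1}$. By property 3 and continuity, the two values agree for some $\phi\in J_n^i$. Thus $F^t(\mathcal C_n)$ reaches every height in $S^c$, although its width in $\phi$ is $O(r_n)$.

The Lipschitz constant of $F^t$ is at most $\lambda^{6t}\le r_n^{-48}$. Every point of $F^t(\mathcal C_n)$ is therefore within $CL_{n+1}r_n^{16}$ of $\mathcal K$, and this bound tends to zero.

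*Filling the torus.* Let $\zeta^*$ be the common point of the arcs $J_n^i$. Let $\mathcal B$ be the set of limit points of $\zeta^*+2\pi t\alpha$, over the above free times, as $n\to\infty$. Then $\mathcal B\times S^c\subset\mathcal K$. By equidistribution, the closed set $\mathcal B$ has at least nine tenths of the full measure. So $\mathcal B\cap\Gamma$ has positive measure.

Almost every $\phi$ visits $\mathcal B\cap\Gamma$ arbitrarily far in the past. The image of $S^c$ from such a time lies in $\mathcal K$, and its complement is an arc that shrinks to $\chi^*(\phi)$. Hence $\mathcal K$ contains almost every vertical circle, and $\mathcal K=\mathbb T^2$.

### D. Local Lyapunov exponents

For every $q\ge1$, the open set on which $\partial\chi_q/\partial\chi_0>\lambda^{q/4}$ is nonempty by (12). Since $\mathcal K=\mathbb T^2$, the graph of $\chi^*$ lies in it for a set of phases of positive measure. Positive finite-time exponents thus occur for windows of every length.

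## V. Bubbling route to SNA: Confirmation in the circuit equations

### A. Averaging with derivatives

Fix $j$ and let $E_1\to0$. On a half-cycle, near the limit cycle, (3) reads exactly

$$
\begin{aligned}
\dot\chi&=E_1\big[\nu+D_\pm^{-1}Z(\chi+\phi,R)\sin\phi\big],\\
\dot R&=-\mu R+E_1D_\pm^{-1}W(\chi+\phi,R)\sin\phi .
\end{aligned}\tag{14}
$$

The right sides are $C^1$ by Lemma 1, and $R=O(e^{-\mu t}+E_1)$. A unit tangent vector $(\delta\chi,\delta R)$ grows at rate at most $O(E_1)$, so it stays bounded for $t\le T$. It follows that $\delta R=O(e^{-\mu t}+E_1)$.

Putting $R=\delta R=0$ in the equations for $\chi$ and $\delta\chi$ therefore changes their right sides by terms of total integral $o(1)$. By Gronwall's inequality, the solutions change by $o(1)$.

The averaging theorem for periodic Lipschitz equations [16] now shows that $\chi$ follows (4) with error $o(1)$ for $t\le T$. The growth factor of $\delta\chi$ is

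$$
\exp\int E_1D_\pm^{-1}Z'(\chi+\phi)\sin\phi\,dt.
$$

Split this integral into periods of $\phi$, and use the uniform continuity of $Z'$. The result is a Riemann sum for $-\int E_1K_\pm\cos\chi\,dt$, which is the logarithm of the growth factor for (4).

The half-cycle map thus converges to $(H(\chi),0)$ or $(M(\chi),0)$, together with its Jacobian in $(\chi,R)$.

It remains to differentiate in $\alpha$ and in the initial value of $\phi$. These only shift the initial and final times in (14), at bounded rates. The derivative in the final time is the final vector field, which is $O(E_1)$. The derivative in the initial time is minus the Jacobian applied to the initial vector field $(O(E_1),O(1))$. It tends to zero because the second column of the Jacobian does. The convergence is therefore $C^1$ in all variables.

### B. Invariant three-torus and its basin

Fix a small annulus $|R|\le R_0$, and take $E_2$ so small that the edges keep it inside the coordinate neighbourhood. Compose the two edges with the two half-cycle maps. This gives a $C^1$ return map $\mathcal F$ in the variables $(\alpha,\phi,\chi,R)$. Its $R$-component has $C^1$ norm $\epsilon\to0$. Its other components converge in $C^1$, and on $R=0$ their limit is the diffeomorphism $(\alpha,\phi+2\pi\alpha,H\circ G^0)$.

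Consequently, $\mathcal F$ sends every graph $R=R(\alpha,\phi,\chi)$ of sufficiently small $C^1$ norm to a graph of $C^1$ norm $O(\epsilon)$. It multiplies differences of heights, and differences of slopes at a common point, by $O(\epsilon)$. The graph transform argument [17] gives an invariant $C^1$ graph of norm $O(\epsilon)$ that attracts the annulus. For fixed $\alpha$, its sweep under the flow is $\mathcal T$.

On this graph, $\mathcal F$ is a forced circle map $f$, and $G=H^{-1}\circ f$ converges to $G^0$ in $C^1$. So Sec. IV applies when $E_1$ is small.

The normal contraction is stronger than every tangential one. By the stable foliation theorem [17], a neighbourhood of the graph is then fibred by $C^1$ curves, each converging exponentially to the orbit of its base point. These curves lie in the planes $\phi=\text{const}$. By Sec. IV B, for almost every $\phi$ at most one of them fails to converge to $\chi^*$, and it has zero area.

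Now consider initial states far from the cycle. By (2), solutions of $\dot z=V(z)$ shrink by a fixed factor per turn (Appendix A). Since $V$ is globally Lipschitz and the forcing is bounded, there is a time $t_0$ such that $w=(x-1,y+b)$ obeys $|w(t+t_0)|\le|w(t)|/2+C$. All solutions of (1) therefore end up in a fixed ball.

In $x<1$ the equation is linear with a repelling focus, so at most one bounded solution remains there forever. Every other solution visits the part $x\ge1$ of the ball. This compact set avoids the equilibrium. By Lemma 1 and continuous dependence, for small $E_1$ and $E_2$ the solution then reaches $|R|<R_0/2$. It stays in the annulus afterwards, because an edge changes $R$ by $O(E_2)$ and each half-cycle restores $R=O(E_1)$. The flow preserves null sets, so almost every initial condition is attracted.

### C. Completion of the proof

Up to a set of arbitrarily small measure, $A$ is a finite union of compact intervals, each inside the band or outside its closure. Apply Sec. IV to each, and define $\mathcal A$ by carrying $\chi^*$ along the flow.

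Dividing (13) by the period $2T$ gives

$$
\Lambda=-\frac12\sqrt{\Big(\frac{KE_1}{d-E_2}\Big)^2-(\Omega-\omega_1)^2}\;\,(1+o(1)).
$$

The normal exponent is smaller still. This proves (a). Parts (b) and (c) follow from Secs. IV B–D.

For (d), take $\phi\in\Gamma$, so that $\chi^*(\phi)\in S$. Just after the next rising edge, $\chi=G^0(\alpha,\phi,\chi_s)+O(1/\lambda)$. Except for phases of measure $O(\delta)$, this is at least $\delta$ from $\chi_u$. During the positive half-cycle, (4) and Sec. V A then give

$$
\operatorname{dist}(\chi,\chi_s)\le C\delta^{-1}e^{-\kappa\tau\theta/\pi}+o(1),
$$

and $R=o(1)$ for $\theta\ge\eta$. Taking $\delta$ small and then $j$ large gives the thin strand.

Inside the band, a continuous lift of $G^0(\alpha,\phi,\chi_s)$ crosses one lift of $\chi_u$, exactly at $\zeta^1$ and $\zeta^2$. The two arcs of phases therefore flow to lifts of $\chi_s$ that differ by $2\pi$. Outside the band there is no crossing. This proves (d).

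Finally, choose an admissible $\beta$ that meets the band, and freeze $j$, $H$ and $G^0$. The convergence in Sec. V A is locally uniform in $(E_2,\nu)$. Hence $\|G-G^0\|_{C^1}\le1/\lambda$ on an open box of values $(E_1,E_2,\nu)$ on which $m$ is constant. Each point of the box has a set of good $\alpha$ of positive measure. The choices in Sec. IV A are canonical, so the combined set is measurable. Fubini's theorem and the local diffeomorphism (5) give positive measure in $(E_1,E_2,\omega_1,\omega_2)$. ∎

## VI. Summary and conclusion

The circuit of [11], with its own components and waveforms, has true SNAs on a set of forcing parameters of positive measure. So does every circuit satisfying (2). The SNAs appear when the strand splits into a bubble. The width of the corresponding band and the largest Lyapunov exponent are given by explicit formulas.

The theorem also makes precise how part of a strand can be unaffected. By (d), the attractor is close to a smooth strand at most phases. By (c), the exceptional phases are nevertheless dense.

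The smallness thresholds are not computed, and the excluded frequency ratios are not classified. The theorem also does not decide whether the particular attractor of [11], at $E_1=0.546$ and $E_2=0.8$, is strange. One observation suggests a link. If the square wave frequency of 17033 Hz given there is read as an ordinary frequency, then $\omega_2\approx2.4419$, and $4\omega_2/9\approx1.0853$ lies in the reported bubbling window $1.085<\omega_1<1.086$. The combination $9\phi-4\theta$ is then a slow phase, as $\theta$ is here.

## Appendix A: The limit cycle and its response curves

**Proof of Lemma 1.** By (2), the only equilibrium is a repelling focus at $z_1=-1/d$. The linear system valid for $z_1>0$ has an attracting focus outside that half-plane. Orbits therefore return transversally to the half-line $\Sigma=\{z_1=0,\ z_2>0\}$, and the return map $\Pi$ is analytic.

Let $s_1<s_2$ be the two ratios in (2). One turn of $\dot z=V(z)$ multiplies lengths by

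$$
\exp\left(\frac{\pi s_1}{\sqrt{4-s_1^2}}-\frac{\pi s_2}{\sqrt{4-s_2^2}}\right)<1 .
$$

This is also the limit of $\Pi(z_2)/z_2$ at infinity. Orbits are thus bounded, and the Poincaré–Bendixson theorem gives a periodic orbit. Periodic orbits are isolated, since $\Pi$ is analytic and is not the identity.

A continuous planar piecewise linear system with two zones separated by a line has at most one limit cycle, and that cycle is hyperbolic [18]. By Poincaré–Bendixson again, it attracts every point except the equilibrium.

Let $2\pi/\Omega$ be its period and $e^{-2\pi\mu/\Omega}$ its multiplier. Let $t_\Sigma$ be the return time, and let $\sigma$ be Koenigs' analytic coordinate linearizing $\Pi$. On $\Sigma$, near the cycle, put

$$
\Theta=-\sum_{k\ge0}\big(\Omega\,t_\Sigma\circ\Pi^k-2\pi\big),\qquad R=\sigma e^{-\mu\Theta/\Omega}.
$$

These functions are analytic and satisfy $\Theta\circ\Pi=\Theta+\Omega t_\Sigma-2\pi$ and $R\circ\Pi=e^{-\mu t_\Sigma}R$. They therefore extend along the flow to continuous coordinates with $\dot\Theta=\Omega$ and $\dot R=-\mu R$. On each side of $z_1=0$ they are analytic up to the boundary, with nonzero Jacobian.

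Across that line, $\partial\Theta/\partial z_2$ is continuous because $\Theta$ is. The identity $\nabla\Theta\cdot(V-\mathbf e)=\Omega$ and transversality make $\partial\Theta/\partial z_1$ continuous too. The tangential derivative $\partial_{z_2}\nabla\Theta=\nabla Z$ is then also continuous. So $\Theta$ and $Z$ are $C^1$. The same argument applies to $R$ and $W$. ∎

**Proof of Lemma 2.** Along the cycle, $\mathbf n=\nabla\Theta=(p,Z)$ solves the adjoint equation

$$
\dot p=-sp+Z,\qquad \dot Z=-p+aZ,
$$

where $s=b$ for $z_1<0$ and $s=b-c$ for $z_1>0$. Homogeneity gives $V(z)=DV(z)\,z$. Hence $\frac{d}{dt}(\mathbf n\cdot\gamma)=-Z$, which is $\Omega Q'=-Z$. In particular, $Z$ has mean zero.

Since $\mathbf n\cdot\dot\gamma=\Omega>0$, the vector $\mathbf n$ turns once per period, like the tangent of the simple closed curve $\gamma$. So does its invertible linear image $(Z,\dot Z)$. Moreover,

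$$
\ddot Z=(a-s)\dot Z-(1-as)Z,\qquad 1-as\in\{d,\,d+ac\}.
$$

Because $1-as>0$, the vector $(Z,\dot Z)$ crosses the coordinate axes only clockwise. It therefore crosses each half-axis once, and each of $Z$ and $Z'$ has exactly two zeros.

The next step is the Sturm–Hurwitz argument. Choose a trigonometric polynomial of degree one with the same zeros and signs as $Z$. Its product with $Z$ has positive integral. Since $Z$ has mean zero, its first harmonic cannot vanish.

Finally, $V(\rho\gamma)=\rho V(\gamma)$ and $\nabla\Theta\cdot(V-\mathbf e)=\Omega$ give the exact formula

$$
P_\rho'(\psi)=1-\frac{\rho-1}{\Omega}\,Z(\rho\gamma(\psi)).
$$

As $Z$ is $C^1$ near the cycle, $P_\rho'=1+hQ'+o(h)$ in $C^1$. Together with $P_\rho=\mathrm{id}+hQ+o(h)$ in $C^0$, which follows from the definition of $Q$, this proves the last assertion. ∎
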